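\documentclass[11pt]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Degrees of fundamental invariants and Kronecker positivity]
{Degrees of fundamental invariants of tensors and positivity of rectangular Kronecker coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

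\begin{abstract}
We determine the smallest degree of an SL-invariant of tensors in $(\mathbb{C}^n)^{\otimes d}$ for every $n$ when $d\ge7$ is odd, and for all large $n$ when $d=3$ or $5$. This proves a conjecture of Amanov and Yeliussizov up to finitely many pairs $(d,n)$. It follows from positivity of Kronecker coefficients at equal rectangles in the full conjectured range, which we obtain without any Alon--Tarsi type hypothesis.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $G=\mathrm{SL}(n)^{\times d}$ act on the tensor space $V=(\mathbb{C}^n)^{\otimes d}$, and write $\mathbb{C}[V]^G_m$ for the space of invariant polynomials that are homogeneous of degree $m$. It can be nonzero only if $n$ divides $m$. A nonconstant invariant of least degree is called \emph{fundamental} \cite{bi}.

For even $d$ this least degree is $n$, attained by Cayley's first hyperdeterminant. For odd $d$ it is governed by the positivity of rectangular Kronecker coefficients. B\"urgisser and Ikenmeyer \cite{bi} studied the case $d=3$. Amanov and Yeliussizov \cite{ay} treated all odd $d$, conjectured the exact answer, and derived much of it from an open analogue of the Alon--Tarsi conjecture for Latin cubes. Here we prove the positivity directly, by estimating an integral over unitary groups.

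\subsection{Degree sequences}
Put
$$\delta_d(n):=\min\{m>0:\mathbb{C}[V]^G_m\neq0\}.$$
For odd $d\ge3$, the main theorem of \cite{ay} gives
$$n\lceil n^{1/(d-1)}\rceil\le\delta_d(n)\le n^2.$$
It also shows that the lower bound is attained for certain $n\le4^{d-1}$ and for certain $n$ just below $(d-1)$-th powers; see \cite{lzx} for related results with $d=3$. It is conjectured in \cite{ay} that the lower bound is always attained, except when $d=3$ and $n=k^2-2$ with $k$ odd. Our main result is the following.

\begin{theorem}\label{thm:deg}
(i) Let $d\ge7$ be odd. Then for every $n\ge1$,
$$\delta_d(n)=n\lceil n^{1/(d-1)}\rceil.$$

(ii) There is $n_0$ such that for every $n\ge n_0$ we have $\delta_5(n)=n\lceil n^{1/4}\rceil$ and
$$\delta_3(n)=\begin{cases} n\lceil\sqrt n\,\rceil+n,&\text{if } n=k^2-2\text{ with $k$ odd},\\ n\lceil\sqrt n\,\rceil,&\text{otherwise}.\end{cases}$$

In all these cases there is a nonzero invariant of every degree $nk\ge\delta_d(n)$.
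\end{theorem}

In particular $\delta_3(n)\sim n^{3/2}$, whereas $n^2$ was the best general upper bound known to us. For large $n$, part (ii) answers \cite[Problem~5.17]{bi}, which asks how close $\delta_3(n)/n$ is to $\sqrt n$.

\subsection{Rectangular Kronecker coefficients}
As in \cite{ay}, let
$$g_d(n,k):=\dim\mathbb{C}[V]^G_{nk}=g(\underbrace{n\times k,\ldots,n\times k}_{d\text{ times}})$$
be the generalized Kronecker coefficient of $d$ equal rectangles. For odd $d$ it vanishes when $n>k^{d-1}$. Theorem~\ref{thm:deg} is a consequence of the next statement.

\begin{theorem}\label{thm:pos}
(i) Let $d\ge7$ be odd. Then $g_d(n,k)>0$ for all $k\ge1$ and $0\le n\le k^{d-1}$.

(ii) There is $k_0$ such that the following holds for all $k\ge k_0$. We have $g_5(n,k)>0$ for $0\le n\le k^4$. For $0\le n\le k^2$, we have $g_3(n,k)=0$ if and only if $k$ is odd and $n\in\{2,k^2-2\}$.
\end{theorem}

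These are the ranges conjectured in \cite[\S5]{ay}. The full range was known for some small $k$, and for even $k$ under the Latin cube hypothesis \cite[Theorem~8.1]{ay}. For general even $k$, positivity was known when $n\le\sqrt k/2-1$ \cite{ay} or $n\le2^{d-1}$ \cite{ayuni}. The Alon--Tarsi conjecture for $k$, which holds when $k\pm1$ is prime, gives $n\le k$ \cite{ay}. The square case $g_3(k,k)>0$ is due to Bessenrodt and Behns \cite{bb}, and a recent preprint of Slonim \cite{slo} gives its asymptotics. For large $k$ and fixed $d$, all these unconditional ranges and their mirror images make up a vanishing fraction of $[0,k^{d-1}]$.

Our starting point is that the semigroup property and the symmetry $n\leftrightarrow k^{d-1}-n$ reduce the problem to $n$ proportional to $k^{d-1}$. For $d=3$ we prove the following estimate there.

\begin{theorem}\label{thm:bulk}
Fix $\varepsilon>0$. For all large $k$, uniformly for $p=n/k^2\in[\varepsilon,1-\varepsilon]$,
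$$g_3(n,k)=\binom{k^3}{nk}\Big(e^{3/2}\,p(1-p)\,k\Big)^{-3k^2/2}\,e^{O(k)}.$$
In particular, $g_3(n,k)>0$.
\end{theorem}

The integral for $g_d(n,k)$ is set up in \S\ref{sec:int}. For $d=3$ its integrand oscillates strongly even near the maximum of its modulus. In \S\ref{sec:three} we remove the oscillation by a quadratic deformation of the contour and control the remaining phase by log-concavity. For $d=7$ a constant shift suffices, and in \S\ref{sec:seven} we make all estimates explicit. The other values of $d$ follow from the reductions of \S\ref{sec:dim}.

\begin{remark}
The argument falls short of the full conjecture. We have not computed $k_0$ or $n_0$, so finitely many cases with $d=3,5$ remain open. Nothing is claimed about unimodality or about Latin cubes. For small parameters we use computer calculations published in \cite{bi,ay}; they are listed in Lemma~\ref{lem:known}(f).
\end{remark}

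\begin{remark}
A similar integral over $\mathrm{SO}(N)^3$ was evaluated heuristically by Klebanov, Milekhin, Popov and Tarnopolsky \cite{kmpt} to count singlets in a fermionic tensor model. Gaussian approximation of Fourier integrals with Bernoulli weights is familiar from counting contingency tables \cite{bh}. Perturbative changes of variables are a standard tool for eigenvalue integrals, cf.\ \cite{joh}.
\end{remark}

\section{Preliminaries}
\subsection{Partitions}
The rectangle with $n$ rows of length $k$ is $n\times k$, and $\lambda'$ is the conjugate of $\lambda$. Exponents denote repeated parts, and $\mathbb{S}_\lambda$ is the Schur functor. We write $[k]=\{1,\ldots,k\}$, and in \S\ref{sec:dim} and \S\ref{sec:proofs} the symbol $[a,b]$ is an interval of integers.

\subsection{Kronecker coefficients}
Put $U=\mathbb{C}^k$ and
$$P_d(k):=\{n\ge0:g_d(n,k)>0\}.$$

\begin{lemma}\label{lem:known}
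Let $d\ge3$ be odd. The following facts are known.
\begin{enumerate}[label=(\alph*)]
\item (Exterior model \cite[Lemma~2.1]{imw}, \cite[\S8.1]{ay}) $g_d(n,k)$ is the multiplicity of $\det^n\otimes\cdots\otimes\det^n$ in the $\mathrm{GL}(U)^{\times d}$-module $\bigwedge U^{\otimes d}$.
\item (Symmetry \cite[Theorem~5.1]{ay}) $P_d(k)\subseteq[0,k^{d-1}]$, and $P_d(k)$ is stable under $n\mapsto k^{d-1}-n$.
\item (Semigroup) $P_d(k)\cap P_d(k')\subseteq P_d(k+k')$, because $\mathbb{C}[V]^G$ is a domain.
\item (Few rows \cite[\S5]{ay}) $0,1\in P_d(k)$. Also $2\in P_3(k)$ if and only if $k$ is even.
\item (Large degree \cite[\S4 and Theorem~5.3]{bi}) For each $n\ge3$, the semigroup $\{k:g_3(n,k)>0\}$ generates $\mathbb{Z}$, and so contains all large $k$.
\item (Computed values) $[3,12]\subseteq P_3(k)$ for all $k\ge4$ \cite[Example~5.5 and Problem~5.19]{bi}. Moreover $P_3(2)=[0,4]$, $P_3(3)=[0,9]\setminus\{2,7\}$, $g_5(2,2)=5$ and $g_5(2,3)=1$ \cite[Appendix~A]{ay}.
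\end{enumerate}
\end{lemma}

\subsection{Gaussian and log-concave measures}
\begin{lemma}\label{lem:prob}
The following facts are standard.
\begin{enumerate}[label=(\alph*)]
\item (Concentration \cite{led}) Let $\psi$ be a $1$-Lipschitz function of a standard Gaussian vector, and let $\mu$ be its mean or a median. Then $\PP(\psi>\mu+t)\le e^{-t^2/2}$ for $t\ge0$.
\item (Brascamp--Lieb \cite{bl}) Let $e^{-u}$ be a probability density on an open convex subset of a Euclidean space, with $\operatorname{Hess}u\ge\kappa>0$. Then $\operatorname{Var}\psi\le\kappa^{-1}\EE|\nabla\psi|^2$ for smooth $\psi$.
\item (Traceless GUE, cf.\ \cite{agz}) Let $H$ be a traceless Hermitian $k\times k$ matrix with density proportional to $e^{-\tr H^2/2}$. Its unordered eigenvalues have density proportional to $\prod_{i<j}(\alpha_i-\alpha_j)^2e^{-\sum\alpha_i^2/2}$ on the hyperplane $\sum\alpha_i=0$, and the integral of this function is $(2\pi)^{(k-1)/2}\prod_{j\le k}j!$. The operator norm of $H$ has mean $O(\sqrt k)$, and Wick's formula gives $\EE(\tr H^3)^2=3(k^2-1)(k^2-4)/k$.
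\end{enumerate}
\end{lemma}

\section{Dimension sequences}\label{sec:dim}
The first lemma passes from lower to higher order. It is a variant of the argument for \cite[Theorem~5.1(iii)]{ay} that does not need full positivity as input.

\begin{lemma}\label{lem:product}
Let $d,d'\ge3$ be odd. If all column lengths of a partition $\lambda$ lie in $P_d(k)$ and all its row lengths lie in $P_{d'}(k)$, then $|\lambda|\in P_{d+d'-1}(k)$.
\end{lemma}
\begin{proof}
Put $M=U^{\otimes(d-1)}$ and $M'=U^{\otimes(d'-1)}$. By Lemma~\ref{lem:known}(a) and the dual Cauchy formula, $h\in P_d(k)$ if and only if $\mathbb{S}_{h\times k}(M)$ contains a nonzero $\mathrm{SL}(U)^{\times(d-1)}$-invariant.

The algebra $\bigoplus_\mu\mathbb{S}_\mu(M)$ with the Cartan product is a domain, and $k\lambda$ is the sum of the rectangles $h\times k$ over the column lengths $h$ of $\lambda$. Hence $\mathbb{S}_{k\lambda}(M)$ contains a nonzero invariant. Likewise, so does $\mathbb{S}_{k\lambda'}(M')$.

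For $n=|\lambda|$, the module $\bigwedge^n(M\otimes M')$ has a highest weight vector of weight $(\lambda,\lambda')$ for $\mathrm{GL}(M)\times\mathrm{GL}(M')$. Its $k$-th Cartan power is nonzero, so $\mathbb{S}_{n\times k}(M\otimes M')$ contains $\mathbb{S}_{k\lambda}(M)\otimes\mathbb{S}_{k\lambda'}(M')$, and therefore a nonzero invariant.
\end{proof}

\begin{corollary}\label{cor:step}
Let $d\ge3$ be odd and $k\ge2$. If $[0,s]\subseteq P_d(k)$ with $s\ge k^2-2$, then $[0,k^2s]\subseteq P_{d+2}(k)$.
\end{corollary}
\begin{proof}
Put $K=k^2$. The partitions $(u,v^{K-2},w)$ with $s\ge u\ge v\ge w\ge0$ have column lengths in $\{1,K-1,K\}\subseteq P_3(k)$. For fixed $v$ their sizes fill $[(K-1)v,(K-1)v+s]$, and these intervals cover $[0,Ks]$.
\end{proof}

\begin{lemma}\label{lem:shapes}
Let $K\ge9$. Every $n\in[0,K^2]\setminus\{2,K^2-2\}$ is the size of a partition inside $K\times K$ with no row or column of length $2$ or $K-2$.
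\end{lemma}
\begin{proof}
Taking complements, we may assume $n\le K^2/2$. The cases $n=0,1$ are trivial.

If $3\le n<3K$, write $n=3a+b$ with $0\le b\le2$. Take $(4,1^{b+2})$ if $a=2$, take $((K-3)^3,b+3)$ if $a=K-2$, and take $(a^3,1^b)$ otherwise.

If $n\ge3K$, write $n=aK+b$ with $0\le b<K$. Take $(K^a,b-1,1)$ if $b\in\{2,K-2\}$, and $(K^a,b)$ otherwise. The column lengths lie between $a\ge3$ and $a+2\le K/2+2<K-2$.
\end{proof}

\begin{corollary}\label{cor:five}
(i) If $k\ge3$ and $P_3(k)\supseteq[0,k^2]\setminus\{2,k^2-2\}$, then $P_5(k)=[0,k^4]$.

(ii) If $k\le5$, then $P_d(k)=[0,k^{d-1}]$ for all odd $d\ge5$.

(iii) If $k\ge4$, then $[0,141]\subseteq P_5(k)$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:known}(b,c,f), $P_5(k)$ contains $2$ and $k^4-2$ for every $k\ge2$. Now (i) and (iii) follow from Lemmas~\ref{lem:product} and~\ref{lem:shapes}, with $K=k^2$ and $K=12$ respectively. In (ii), the case $k=1$ is trivial and the case $k=2$ follows from Corollary~\ref{cor:step}. For $k=3,4,5$, the hypothesis of (i) holds by Lemma~\ref{lem:known}(b,d,f), and we then apply Corollary~\ref{cor:step}.
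\end{proof}

\section{An integral formula}\label{sec:int}
Throughout this section $d\ge3$ is odd and $0<p<1$ is a parameter. Put
$$m=k^{d-1},\qquad\sigma^2=p(1-p),\qquad\nu=m\sigma^2,\qquad f=d(k^2-1)+1.$$

\subsection{The integrand}
For a vector indexed by $[k]$, let $\av{\cdot}$ be the average of its entries; functions act on vectors entrywise. Let $E$ be the space of real functions on $[k]^d$ of the form
$$x_c=\theta+\alpha^1_{c_1}+\cdots+\alpha^d_{c_d},\qquad\av{\alpha^1}=\cdots=\av{\alpha^d}=0.$$
We integrate over $E$ using $d\theta$ and the Euclidean measures on the hyperplanes $\av{\alpha^s}=0$. Put
$$q=\sum_s\av{(\alpha^s)^2},\qquad\|x\|^2=k^{-d}\sum_cx_c^2=\theta^2+q,\qquad r^2=k\nu\|x\|^2=\sigma^2\sum_cx_c^2.$$
Let $\Lambda\subset E$ be the lattice of functions with values in $2\pi\mathbb{Z}$, and let $\TT=E/\Lambda$. Define $\phi(t)=e^{-\ii pt}(1-p+pe^{\ii t})$ and
$$F(x)=e^{\ii(pm-n)k\theta}\prod_c\phi(x_c)\prod_s\prod_{i<j}4\sin^2\frac{\alpha^s_i-\alpha^s_j}2 .$$

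\begin{lemma}\label{lem:weyl}
The function $F$ is entire and $\Lambda$-periodic, and
$$p^{nk}(1-p)^{k^d-nk}\,g_d(n,k)=\frac1{k!^d\operatorname{vol}\TT}\int_\TT F .$$
\end{lemma}
\begin{proof}
Take $u_1,\ldots,u_d\in\mathrm{U}(k)$. By Lemma~\ref{lem:known}(a), the left side is the Haar average of
$$\det(1-p+p\,u_1\otimes\cdots\otimes u_d)\prod_s(\det u_s)^{-n},$$
since only $\bigwedge^{nk}$ contributes. Apply the Weyl integration formula. If $u_s$ has eigenvalues $e^{\ii\beta^s_i}$, put $x_c=\sum_s\beta^s_{c_s}$. This defines a surjective homomorphism $(\mathbb{R}/2\pi\mathbb{Z})^{dk}\to\TT$, which preserves normalized Haar measure. We have $\prod_s\det u_s=e^{\ii k\theta}$ and $\sum_cx_c=mk\theta$, so the integrand is $F$.
\end{proof}

\subsection{The Gaussian model}
Put
$$\Delta=\prod_s\prod_{i<j}(\alpha^s_i-\alpha^s_j)^2,\qquad F_0=\Delta\,e^{-r^2/2},\qquad Z=\int_EF_0 .$$
From now on $\PP$ and $\EE$ refer to the density $F_0/Z$. By Lemma~\ref{lem:prob}(c), we may regard $\alpha^s$ as the spectrum of a traceless Hermitian matrix $A_s$, where
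\begin{equation}\label{eq:gauss}
(\sqrt{k\nu}\,\theta,\ \sqrt\nu A_1,\ldots,\sqrt\nu A_d)
\end{equation}
is a standard Gaussian vector of dimension $f$ and length $r$.

Homogeneity gives $\int_E\Delta e^{-vr^2/2}=v^{-f/2}Z$ for $v>0$. Comparing with $v=f/\varrho^2$ and with $v=1/t$, we obtain
\begin{equation}\label{eq:scale}
\int_{r\le\varrho}\Delta\le\Big(\frac{e\varrho^2}f\Big)^{f/2}Z,\qquad
\int_{r^2\ge tf}\Delta\,e^{-ur^2/2}\le(te^{1-ut})^{f/2}Z
\end{equation}
for all $\varrho,t,u>0$ with $ut\ge1$.

For real $t$ we have $|\phi(t)|^2=1-2\sigma^2(1-\cos t)$. Hence on all of $E$,
\begin{equation}\label{eq:mod}
|F|\le\Delta\exp\Big(-\sigma^2\sum_c(1-\cos x_c)\Big).
\end{equation}

\subsection{Decay away from the origin}
Let $\cK$ be the set of $x\in E$ that can be written as
$$x_c=\vartheta+\sum_s\beta^s_{c_s},\qquad|\vartheta|,|\beta^s_i|\le\pi,\qquad\av{\sin\beta^s}=0,\qquad\av{\cos\beta^s}\ge0 .$$
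This set maps onto $\TT$: shift each $\beta^s$ so that $\av{e^{\ii\beta^s}}\ge0$, absorb the shifts in $\vartheta$, and reduce modulo $2\pi$. Therefore, for any $\Omega\subset E$, the integral of $|F|$ over the complement of the image of $\Omega$ in $\TT$ is at most $\int_{\cK\setminus\Omega}|F|$.

Choose such a presentation measurably for each $x\in\cK$, and put
$$y=1-\cos\vartheta+\sum_s\av{1-\cos\beta^s},\qquad\Sigma=\vartheta^2+\sum_s\av{(\beta^s)^2}.$$

\begin{lemma}\label{lem:decay}
On $\cK$ we have $|F|\le\Delta\exp(-k\nu(1-e^{-y}))$, and
$$\Sigma\le\frac{\pi^2}2y,\qquad\sum_s|\av{\beta^s}|\le\frac\Sigma\pi,\qquad\|x\|\le\sqrt\Sigma+\frac\Sigma\pi .$$
Moreover, for every $y_0>0$,
\begin{equation}\label{eq:far}
\int_{\cK\cap\{y\ge y_0\}}|F|\le\Big(\frac{e(d+1)^2\pi^2k\nu}f\Big)^{f/2}\exp\big(-k\nu(1-e^{-y_0})\big)\,Z .
\end{equation}
\end{lemma}
\begin{proof}
The average of $\cos x_c$ equals $\cos\vartheta\prod_s\av{\cos\beta^s}$. This is at most $e^{-y}$, because $t\le e^{t-1}$ and the factors $\av{\cos\beta^s}$ are nonnegative. So \eqref{eq:mod} gives the first bound.

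For $|t|\le\pi$ we have $1-\cos t\ge2t^2/\pi^2$ and $|t-\sin t|\le t^2/\pi$. Since $\av{\beta^s}=\av{\beta^s-\sin\beta^s}$, this gives the next two bounds. The bound on $\|x\|$ follows from $\theta=\vartheta+\sum_s\av{\beta^s}$ and $\alpha^s=\beta^s-\av{\beta^s}$. Finally $\|x\|\le(d+1)\pi$ on $\cK$, so \eqref{eq:far} follows from \eqref{eq:scale}.
\end{proof}

\section{Tensors of order three}\label{sec:three}
In this section we prove Theorem~\ref{thm:bulk}. Let $d=3$ and $p=n/k^2\in[\varepsilon,1-\varepsilon]$, so that $pm=n$ and $\nu\asymp k^2$. We assume that $k$ is large. All implied constants depend only on $\varepsilon$. Put
$$\tau=k^{-2/5},\qquad\|x\|_\infty=\max\big(|\theta|,\max_{s,i}|\alpha^s_i|\big),$$
$$\Omega=\{\|x\|_\infty\le\tau\},\qquad\Omega'=\{\|x\|_\infty\le2\tau\}.$$
Both sets embed in $\TT$.

\subsection{Outlying eigenvalues}
For $b=C_0/\sqrt k$, define $D\ge0$ by
$$D^2=k\nu\,(|\theta|-1/k)_+^2+\nu\sum_{s,i}(|\alpha^s_i|-b)_+^2 .$$
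By Lemma~\ref{lem:prob}(c) and Markov's inequality, we can fix the constant $C_0$ so that $\PP(D=0)\ge1/2$. The function $D$ is the distance from the vector \eqref{eq:gauss} to a product of an interval and three operator norm balls, so it is $1$-Lipschitz. Lemma~\ref{lem:prob}(a) gives $\EE e^{0.45D^2}\le10$. Outside $\Omega$ we have $D^2\ge\nu(\tau-b)^2\ge c_0k^{6/5}$ for a constant $c_0>0$. Hence
\begin{equation}\label{eq:tail}
\EE\,e^{0.4D^2}\le10,\qquad\EE\big[e^{0.4D^2};\,x\notin\Omega\big]\le10\,e^{-c_0k^{6/5}/20}.
\end{equation}

\begin{lemma}\label{lem:outer}
We have $\int_{\cK\setminus\Omega}|F|\le e^{-k^{1.1}}Z$.
\end{lemma}
\begin{proof}
Take $y_0=C_1k^{-1}\log k$ with a large constant $C_1$. By \eqref{eq:far}, the part $y\ge y_0$ contributes at most $e^{-k^2}Z$. By \eqref{eq:tail}, it remains to show that
\begin{equation}\label{eq:near}
|F|\le F_0\exp\big(0.4D^2+O(k\log^2k)\big)\qquad\text{on }\cK\cap\{y<y_0\}.
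\end{equation}
On this set $\Sigma$, the averages $\av{\beta^s}$ and $B:=\theta-\vartheta$ are all $O(k^{-1}\log k)$, by Lemma~\ref{lem:decay}. Put $\eta(t)=t^2/2-1+\cos t$. For $|t|\le\pi$ we have $\eta(t)\le\min(t^4/24,\,0.3t^2)$. Using
$$1-e^{-y}\ge y-y^2/2,\qquad\theta^2-\vartheta^2\le2|B\theta|,\qquad\av{(\alpha^s)^2}\le\av{(\beta^s)^2},$$
we get from Lemma~\ref{lem:decay} that
$$\log\frac{|F|}{F_0}\le k\nu\Big(|B\theta|+\eta(\vartheta)+\sum_s\av{\eta(\beta^s)}\Big)+O(k\log^2k).$$
Here $k\nu\,\eta(\vartheta)=O(k\log^2k)$ and $|B\theta|\le|B|/k+B^2+\frac14(|\theta|-1/k)_+^2$. The entries with $|\beta^s_i|\le20b$ contribute $O(k\nu b^2\Sigma)=O(k\log k)$ in total. For each other entry, $|\alpha^s_i|-b\ge0.9|\beta^s_i|$, and so $\eta(\beta^s_i)\le0.4(|\alpha^s_i|-b)^2$. This proves \eqref{eq:near}.
\end{proof}

\subsection{Deforming the contour}
Near $0$ the function $\log\phi$ is holomorphic, uniformly in $p$, and
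\begin{equation}\label{eq:taylor}
\log\phi(z)=-\frac{\sigma^2}2z^2+\ii\gamma\sigma^2z^3+O(z^4),\qquad\gamma:=-\frac{1-2p}6 .
\end{equation}
Let $\xi:E\to E$ be the quadratic map whose $\theta$-component is $\gamma(\theta^2+3q)$ and whose $\alpha^s$-component is $\gamma\big((\alpha^s)^2-\av{(\alpha^s)^2}\big)$. Thus
$$\xi_c=\gamma\Big(\theta^2+2q+\sum_s(\alpha^s_{c_s})^2\Big).$$
It is chosen so that
\begin{equation}\label{eq:cancel}
\sum_cx_c\xi_c=\gamma k^3\Big(\theta^3+3\theta q+\sum_s\av{(\alpha^s)^3}\Big)=\gamma\sum_cx_c^3 .
\end{equation}

Choose a smooth function $\chi:E\to[0,1]$ that equals $1$ on $\Omega$, is supported in the interior of $\Omega'$, and has Lipschitz constant $O(1/\tau)$ for $\|\cdot\|_\infty$. Put $\Phi(x)=x+\ii\chi(x)\xi(x)$ on $\Omega'$, and let $\Phi$ be the identity on the rest of $\TT$. Put $\widetilde F=(F\circ\Phi)\det\Phi'$. Since $F$ is entire and periodic, Stokes' theorem gives
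\begin{equation}\label{eq:stokes}
\int_\TT F=\int_\TT\widetilde F .
\end{equation}

\begin{lemma}\label{lem:deformed}
On $\Omega'$ we have $|\widetilde F|\le F_0\exp(O(k)+0.4D^2)$. On $\{D=0\}\subset\Omega$ we have $|\widetilde F|\ge F_0e^{-O(k)}$.
\end{lemma}
\begin{proof}
By \eqref{eq:taylor}, $\log|\phi(x_c+\ii\chi\xi_c)|=-\sigma^2x_c^2/2+O(x_c^4+\xi_c^2)$. The map $\Phi$ multiplies $\alpha^s_i-\alpha^s_j$ by $1+\ii\chi\gamma(\alpha^s_i+\alpha^s_j)$. So the corresponding sine factor of $F\circ\Phi$ has modulus $(\alpha^s_i-\alpha^s_j)^2\exp O((\alpha^s_i)^2+(\alpha^s_j)^2)$. The operator $\Phi'-I$ has norm $O(\tau)$ for $\|\cdot\|_\infty$, so $|\det\Phi'|=e^{O(k)}$. Altogether,
$$\Big|\log\frac{|\widetilde F|}{F_0}\Big|=O\Big(k+k^2\|x\|^2+k^3\theta^4+k^3\sum_s\av{(\alpha^s)^4}\Big).$$
For $|t|\le2\tau$ and $a\ge0$ we have $t^2\le2a^2+2(|t|-a)_+^2$ and $t^4\le16a^4+64\tau^2(|t|-a)_+^2$. Taking $a=1/k$ for $\theta$ and $a=b$ for the $\alpha^s_i$, we see that the right side is $O(k+\tau^2D^2)$.
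\end{proof}

\subsection{The remaining phase}
\begin{lemma}\label{lem:phase}
On $\Omega$ we can write $\widetilde F=F_0e^{R+\ii S}$ with smooth real functions $R$ and $S$, invariant under permuting the entries of each $\alpha^s$, such that $R$ is even and $S$ is odd. For every $v\in E$ with $\|v\|=1$,
$$\partial_v^2R=O(k^{11/5}),\qquad\partial_vS=O(k^{7/5}).$$
\end{lemma}
\begin{proof}
We treat the three factors of $\widetilde F/F_0$ separately. For each of them, the formula below shows the permutation invariance, and shows that $x\mapsto-x$ conjugates its logarithm. The $\theta$-component of $v$, and the averages of $|v^s|$ and $(v^s)^2$, are at most $1$.

\emph{The cell factors.} Expand $\log\phi(x_c+\ii\xi_c)$ as a power series in $\theta,\alpha^1_{c_1},\alpha^2_{c_2},\alpha^3_{c_3}$ and $q$. Give $q$ weight $2$ and the other variables weight $1$. The series converges in a fixed polydisc. Since $\overline{\phi(z)}=\phi(-\bar z)$, its terms of even weight are real and its terms of odd weight are imaginary.

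The terms of weight $2$ sum over $c$ to $-r^2/2$. The terms of weight $3$ are $\ii\sigma^2(\gamma x_c^3-x_c\xi_c)$, and they sum to $0$ by \eqref{eq:cancel}. What remains is a sum of $k^3$ series, whose real parts start in weight $4$ and whose imaginary parts start in weight $5$. On $\Omega$ we have $q=O(\tau^2)$, $\partial_vq=O(\tau)$ and $\partial_v^2q=O(1)$. By the chain rule, the contributions to $\partial_v^2R$ and $\partial_vS$ are $O(k^3\tau^2)$ and $O(k^3\tau^4)$.

\emph{The sine factors.} For two entries $a,a'$ of the same $\alpha^s$,
$$\log\frac{4\sin^2\big((a-a')(1+\ii\gamma(a+a'))/2\big)}{(a-a')^2}=2\ii\gamma(a+a')+h(a,a').$$
Here $h$ is analytic near $0$, its real part vanishes to order $2$, and its imaginary part vanishes to order $3$. The linear terms sum to $0$ over all pairs, because $\av{\alpha^s}=0$. The contributions to $\partial_v^2R$ and $\partial_vS$ are therefore $O(k^2)$ and $O(k^2\tau^2)$.

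\emph{The Jacobian.} The matrix $\Phi'$ is block triangular. Its $\alpha^s$-block is the compression of $\operatorname{diag}(1+2\ii\gamma\alpha^s)$ to the hyperplane of vectors with sum zero. Hence
$$\det\Phi'=(1+2\ii\gamma\theta)\prod_s\Big(\big\langle(1+2\ii\gamma\alpha^s)^{-1}\big\rangle\prod_i(1+2\ii\gamma\alpha^s_i)\Big).$$
The first two derivatives of its logarithm along $v$ are $O(k)$.

Substituting $\tau=k^{-2/5}$ gives the claim.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:bulk}}
Let $\mu$ be the probability measure on $\Omega$ with density proportional to $F_0e^R$. It is invariant under $x\mapsto-x$, so $S$ has mean zero. By permutation invariance, the law of $S$ does not change if we condition on the convex set where each $\alpha^s$ is decreasing.

On that set $-\log\Delta$ is convex. With respect to $\|\cdot\|$, the Hessian of $r^2/2-R$ is at least $k\nu-O(k^{11/5})\ge k\nu/2$. Lemmas~\ref{lem:prob}(b) and~\ref{lem:phase} now give
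$$\int S^2\,d\mu=O(k^{14/5}/k^3)=O(k^{-1/5}).$$
Consequently
$$\int_\Omega\widetilde F=(1+o(1))\int_\Omega F_0e^R .$$
The last integral is $e^{O(k)}Z$, by Lemma~\ref{lem:deformed}, \eqref{eq:tail} and $\PP(D=0)\ge1/2$.

By Lemma~\ref{lem:deformed} and \eqref{eq:tail}, the integral of $|\widetilde F|$ over $\Omega'\setminus\Omega$ is at most $e^{-k^{1.1}}Z$. Outside $\Omega'$ we have $\widetilde F=F$, and Lemma~\ref{lem:outer} applies. The integral \eqref{eq:stokes} is real by Lemma~\ref{lem:weyl}, so it is positive and equals $e^{O(k)}Z$.

It remains to evaluate the constants in Lemma~\ref{lem:weyl}. We have $\operatorname{vol}\TT=e^{O(k)}$ and $p^{-nk}(1-p)^{nk-k^3}=\binom{k^3}{nk}k^{O(1)}$. By Lemma~\ref{lem:prob}(c) and Stirling's formula,
$$\frac Z{k!^3}=e^{O(k)}\,\nu^{-3k^2/2}\prod_{j<k}j!^3=e^{O(k)}\Big(\frac k{e^{3/2}\nu}\Big)^{3k^2/2}.$$
Since $\nu=p(1-p)k^2$, the theorem follows. \qed

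\section{Tensors of order seven}\label{sec:seven}
\begin{proposition}\label{prop:seven}
Let $k\ge6$ and $n\le k^6/2$. If $n(1-n/k^6)\ge\max(125k^2,\,12.5k^3)$, then $g_7(n,k)>0$.
\end{proposition}

We use \S\ref{sec:int} with $d=7$ and
$$p=\frac{n+\ell}{m+2\ell},\qquad\ell=\frac{7(k^2-1)}{2k}.$$
Then $pm-n=(1-2p)\ell$ and $n/m\le p\le1/2$. In particular $\nu\ge n(1-n/m)$, and so
\begin{equation}\label{eq:num}
\frac{k^3}\nu\le0.08,\quad\frac{k^2}\nu\le0.008,\quad\frac k\nu\le\frac1{750},\quad\nu\ge4500,\quad\frac{\sigma^2k^3}\nu=\frac1{k^3}\le\frac1{216}.
\end{equation}
Also $246\le f\le7k^2$. Define
\begin{gather*}
W=\frac{\sigma^2}{24}\sum_cx_c^4,\qquad Y=0.012\,\sigma^2(1+16\sigma^2)\sum_c|x_c|^5,\\
S_0=(pm-n)k\theta-\frac{(1-2p)\sigma^2}6\sum_cx_c^3 .
\end{gather*}
By \eqref{eq:mod}, $|F|\le F_0e^W$ on $E$. The $x_c$ are the eigenvalues of the operator $X=\theta+\sum_sA_s$ on $U^{\otimes7}$, where $A_s$ acts on the $s$-th factor.

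\subsection{Moments and tails}
\begin{lemma}\label{lem:moments}
We have $\EE W\le0.49$, \ $\EE(2\sigma^2W)\le0.057$, \ $\EE Y\le0.06$ and $\EE S_0^2\le0.052$.
\end{lemma}
\begin{proof}
Put $H_s=A_s+t_s$, where $t_1=\theta$ and $t_2,\ldots,t_7$ are independent copies of $\theta$. The $H_s$ are independent GUE matrices with entries of variance $1/\nu$, and $X$ is a conditional expectation of $\sum_sH_s$. In Wick's formula for the normalized trace of $(\sum_sH_s)^{2j}$, each pairing contributes at most $(7k/\nu)^j$. Jensen's inequality therefore gives
$$\EE\,\sigma^2\sum_cx_c^{2j}\le(2j-1)!!\;k\nu\,(7k/\nu)^j .$$
Hence $\EE W\le6.125\,k^3/\nu$. By Cauchy--Schwarz applied to the cases $j=2,3$,
$$\EE\,\sigma^2\sum_c|x_c|^5\le870\,\frac{k^3}\nu\sqrt{\frac k\nu}.$$
The first three claims now follow from \eqref{eq:num}.

By the choice of $p$,
$$S_0=-(1-2p)\Big(\frac{k\nu\theta^3}6+\frac\theta2\Big(\nu\sum_s\tr A_s^2-7(k^2-1)\Big)+\frac\nu6\sum_s\tr A_s^3\Big).$$
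The three summands are uncorrelated, and $\nu\sum_s\tr A_s^2$ is chi-squared with $7(k^2-1)$ degrees of freedom. By Lemma~\ref{lem:prob}(c),
$$\EE S_0^2\le\frac{15}{36k\nu}+\frac{14k^2}{4k\nu}+\frac{21k^3}{36\nu}\le0.052 .\qedhere$$
\end{proof}

\begin{lemma}\label{lem:W}
We have $\PP(W>3/2)\le e^{-6}$ and $\EE[e^W;\,W>3/2,\ r^2\le17f]\le0.015$.
\end{lemma}
\begin{proof}
Write $m_{s,j}=\av{(\alpha^s)^j}$. Then $m_{s,4}\le km_{s,2}^2$ and $|m_{s,3}|\le\sqrt k\,m_{s,2}^{3/2}$. Thus
\begin{align*}
k^{-7}\sum_cx_c^4&=\theta^4+6\theta^2q+4\theta\sum_sm_{s,3}+3q^2+\sum_s(m_{s,4}-3m_{s,2}^2)\\
&\le\theta^4+6\theta^2q+4\sqrt k\,|\theta|\,q^{3/2}+kq^2\le(k+3)(\theta^2+q)^2 .
\end{align*}
So $N:=W^{1/4}$ satisfies $N\le Lr$, where $L^4=(1+3/k)/(24\nu)$. By \eqref{eq:num}, $L\le0.062$ and $17fL^4\le0.245^2$. Hence $r^2\le17f$ implies $N\le z_0:=0.245/L$, and $z_0\ge3.95$.

The function $N$ is a multiple of the Schatten $4$-norm of $X$. It is thus a seminorm of the vector \eqref{eq:gauss}, and so is $L$-Lipschitz. Also $\EE N\le0.49^{1/4}<0.84$. Lemma~\ref{lem:prob}(a) gives
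$$\PP(N>z)\le\exp\big(-(z-0.84)^2/(2L^2)\big)\qquad(z\ge0.84).$$
The function $(z-0.84)/z^2$ is unimodal. It exceeds $0.21$ at $z=(3/2)^{1/4}$ and exceeds $3.2L$ at $z=z_0$. It is therefore at least $\sqrt8\,L$ between these points, which shows that
$$\PP(W>w)\le e^{-4w}\qquad(3/2\le w\le z_0^4).$$
Integration by parts bounds the required expectation by $\frac43e^{-9/2}<0.015$.
\end{proof}

\subsection*{Proof of Proposition~\ref{prop:seven}}
Let $\Omega=\{r^2\le2f,\ W\le3/2\}$. By \eqref{eq:scale}, $\PP(r^2>2f)\le(2/e)^{123}$. Together with Lemma~\ref{lem:W}, this gives $\PP(\Omega)\ge0.99$.

\emph{The main region.} On $\Omega$, Cauchy--Schwarz and \eqref{eq:num} give
$$x_c^2\le(7+1/k)\,r^2/\nu\le0.81,\qquad(\alpha^s_i-\alpha^s_j)^2\le2r^2/\nu\le1/4 .$$
In particular, $\Omega$ embeds in $\TT$.

For real $|t|\le0.9$ put $Q=|\phi(t)|^2\ge0.79$, $w=pe^{\ii t}/(1-p+pe^{\ii t})$ and $\zeta=w(1-w)$. Then $|\zeta|=\sigma^2/Q$ and $|1-2w|\le Q^{-1/2}$. Differentiating gives
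$$|(\log\phi)^{(5)}(t)|=|\zeta(1-2w)(1-12\zeta)|\le1.43\,\sigma^2(1+16\sigma^2).$$
Therefore $\log\phi(t)$ differs from
$$-\frac{\sigma^2}2t^2-\ii\frac{(1-2p)\sigma^2}6t^3+\frac{\sigma^2(1-6\sigma^2)}{24}t^4$$
by at most $0.012\,\sigma^2(1+16\sigma^2)|t|^5$. We also have $1-6\sigma^2\ge-2\sigma^2$, and $4\sin^2(t/2)\ge t^2e^{-t^2/11}$ for $|t|\le1/2$. Since $\sum_s\sum_{i<j}(\alpha^s_i-\alpha^s_j)^2\le kr^2/\nu$, we can write $F=F_0e^{R+\ii S}$ on $\Omega$ with
$$-2\sigma^2W-Y-\frac{kr^2}{11\nu}\le R\le\frac32,\qquad|S-S_0|\le Y .$$
It follows that
\begin{align*}
\operatorname{Re}\frac F{F_0}&=e^R-e^R(1-\cos S)\\
&\ge1-2\sigma^2W-Y-\frac{kr^2}{11\nu}-e^{3/2}\Big(\frac{S_0^2}2+Y\Big).
\end{align*}
All subtracted terms are nonnegative, and $\EE r^2=f\le7k^2$. By Lemma~\ref{lem:moments},
$$\frac1Z\operatorname{Re}\int_\Omega F\ge0.99-0.057-0.06-0.051-4.49\,(0.026+0.06)>0.4 .$$

\emph{The complement.} We cover $\cK\setminus\Omega$ by four sets and bound $Z^{-1}\int|F|$ on each.
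\begin{itemize}
\item Where $W>3/2$ and $r^2\le17f$, the bound is $0.015$, by Lemma~\ref{lem:W}.
\item Where $W\le3/2$ and $r^2>2f$, the bound is $e^{3/2}(2/e)^{123}$.
\item Where $r^2>17f$ and $y<1/8$, Lemma~\ref{lem:decay} gives $\|x\|^2\le\frac{25}{16}\Sigma\le7.72\,y$. As $1-e^{-y}\ge\frac{15}{16}y$, we get $|F|\le\Delta e^{-0.12r^2}$. By \eqref{eq:scale} the bound is $(17e^{-3.08})^{f/2}\le0.79^{123}$.
\item Where $y\ge1/8$, \eqref{eq:far} gives the bound $(1718\,u\,e^{-0.234u})^{f/2}$ with $u=k\nu/f\ge107$. This is less than $2^{-123}$.
\end{itemize}
The total is less than $0.02$. Hence $\int_\TT F>0$, and Lemma~\ref{lem:weyl} completes the proof. \qed

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection*{Proof of Theorem~\ref{thm:pos}}
(i) By Corollary~\ref{cor:step} it suffices to treat $d=7$. We use induction on $k$; the cases $k\le5$ are covered by Corollary~\ref{cor:five}(ii). By symmetry we may assume $n\le k^6/2$. In this range $n(1-n/k^6)$ increases with $n$.

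Let $6\le k\le11$. Corollaries~\ref{cor:five}(iii) and~\ref{cor:step} give $[0,141k^2]\subseteq P_7(k)$. For larger $n$,
$$n(1-n/k^6)\ge141k^2(1-141/k^4)\ge\max(125k^2,\,12.5k^3),$$
so Proposition~\ref{prop:seven} applies.

Let $k\ge12$. If $n\le\lfloor k/2\rfloor^6$, then $n$ lies in both $P_7(\lfloor k/2\rfloor)$ and $P_7(\lceil k/2\rceil)$ by induction, and hence in $P_7(k)$. Otherwise, since $\lfloor k/2\rfloor\ge6k/13$,
$$n(1-n/k^6)\ge\tfrac{63}{64}\lfloor k/2\rfloor^6\ge12.5k^3\ge125k^2,$$
and Proposition~\ref{prop:seven} applies again.

(ii) We first take $d=3$. By symmetry we may assume $n\le k^2/2$. Put $h=\lceil\sqrt{2n}\,\rceil$, so that $k\ge h$. Then $k$ is a sum of integers $j\in[h,2h-1]$. For large $n$, every such $j$ satisfies $1/9\le n/j^2\le1/2$. Theorem~\ref{thm:bulk} with $\varepsilon=1/9$ therefore gives a constant $n_1$ such that $n\in P_3(j)$ for all these $j$ whenever $n\ge n_1$. By the semigroup property, $n\in P_3(k)$ for $n_1\le n\le k^2/2$.

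The finitely many $n$ with $3\le n<n_1$ lie in $P_3(k)$ for all large $k$, by Lemma~\ref{lem:known}(e). The cases $n\le2$ are given by Lemma~\ref{lem:known}(d). This proves the claim for $d=3$, and Corollary~\ref{cor:five}(i) gives it for $d=5$. \qed

\subsection*{Proof of Theorem~\ref{thm:deg}}
The degree $\delta_d(n)$ equals $nk$ for the least $k\ge1$ with $n\in P_d(k)$. By Lemma~\ref{lem:known}(b), no $k<\lceil n^{1/(d-1)}\rceil$ has this property.

Suppose that $d\ge7$, or that $n$ is large. By Theorem~\ref{thm:pos}, every $k\ge\lceil n^{1/(d-1)}\rceil$ has the property, with one exception: $d=3$, $k$ is odd and $n=k^2-2$. In that case $k=\lceil\sqrt n\,\rceil$ fails and every larger $k$ works. \qed

\end{document}
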